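\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\QQl}{\overline{\mathbb Q}_\ell}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Iw}[1]{\Z_\ell\llbracket #1\rrbracket}

\begin{document}

\title[Frobenius stable sets of characters]{Frobenius stable sets of
$\ell$-adic characters and polynomial approximation}
\author{Claude}
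\date{Autonomous unpublished manuscript}
\subjclass{14G17, 14G22, 11S80}

\begin{abstract}
We give a short proof of the theorem of Esnault and Kerz that Frobenius
stable closed sets of $\ell$-adic characters are quasi-linear. It consists of
two applications of polynomial approximation at the generic point, and it
does not use de Jong's theorem on formal linearity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In this note we reprove the Main Theorem of Esnault and Kerz~\cite{EK21}. It
is the source of their Hard Lefschetz theorem for rank one $\ell$-adic local
systems in positive characteristic, and of their results on jumping loci and
generic vanishing. We recall the statement in Section~\ref{ss:main} and
outline the argument in Section~\ref{ss:method}.

\subsection{Main Theorem}\label{ss:main}

Fix a prime number $\ell$ and a free $\Z_\ell$-module $\pi$ of finite rank
$b$. Write
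\[
\sG(\QQl)=\Hom_{\rm cont}(\pi,\QQl^\times)
\]
for the group of continuous characters of $\pi$ with values in finite
extensions of $\Q_\ell$. This is the maximal spectrum of the noetherian
Jacobson ring $\fR=\Iw{\pi}\otimes_{\Z_\ell}\QQl$,
see~\cite[Prop.~A.2.2.2, A.2.2.3]{GL96}, so it carries a Zariski topology. A
{\it formal Lie subgroup} $\sH$ is given by a submodule $\pi'\subset\pi$ with
$\pi/\pi'$ torsion free, and $\sH(\QQl)$ consists of the characters which are
trivial on $\pi'$. A subset of $\sG(\QQl)$ is {\it quasi-linear} if it is a
finite union of sets $s\sH(\QQl)$, with $s$ a torsion character and $\sH$ a
formal Lie subgroup. An endomorphism $\sigma$ of $\pi$ acts on $\sG(\QQl)$ by
$\chi\mapsto\chi\circ\sigma$.

\begin{thm}[{Main Theorem, \cite[Thm.~1.7]{EK21}}]\label{thm:main}
Let $\sigma\in{\rm GL}(\pi)$ be semi-simple on $\pi\otimes_{\Z_\ell}\Q_\ell$,
with eigenvalues $\alpha_1,\ldots,\alpha_b\in\QQl$. Suppose that
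\[
|\iota(\alpha_1)|=\cdots=|\iota(\alpha_b)|\ne1
\]
for some embedding $\iota\colon\QQl\hookrightarrow\C$. Then every Zariski
closed subset $S\subset\sG(\QQl)$ with $\sigma(S)=S$ is quasi-linear.
\end{thm}

\begin{rmk}
The proof in~\cite{EK21} has four steps. An iteration in a Tate algebra,
controlled by compactness, produces a torsion point on $S$. An argument with
algebraic tori shows that $[\ell^n](S)$ is a cone in a logarithmic chart. A
density lemma turns this into stability under $[\ell]$. The conclusion then
comes from de Jong's theorem on formal linearity~\cite[Prop.~1.2(1)]{deJ00}.
The introduction of~\cite{EK21} also sketches a longer ending, related
to~\cite{EK20}, in which Weierstrass preparation provides a torsion point in
the regular locus of $S$.

Li~\cite{Li26} has extended de Jong's theorem to maps which raise the
coordinates to different powers of $\ell$, and has deduced the
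quasi-linearity of jumping loci for mixed non-zero weights. There too one
passes from the Frobenius to a power map and then applies a formal linearity
theorem. We do not treat mixed weights. For related rigidity theorems see
Chai~\cite{Cha08} in characteristic $\ell$ and Serban~\cite{Ser18} in mixed
characteristic.
\end{rmk}

\subsection{Method}\label{ss:method}

We may take $S$ irreducible. Its generic point can be realized as a
continuous character $x$ of $\pi$ with values in a complete valued field. On
a small open subgroup $U\subset\pi$ we have $x=\exp(L)$ for a linear form
$L$, and $\ker(L)$ tells us which formal Lie subgroup to expect.

We regard the equations of $S$ which lie in $\Iw{U}$ as measures on $U$. Such
a measure annihilates all the functions $x\circ\sigma^k$. Polynomial
approximation in the eigenvalues of $\sigma$ shows that it annihilates all
the powers $L^m$. Polynomial approximation in the values of $L$ then shows
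that it annihilates every character of $U$ trivial on $U\cap\ker(L)$. So $S$
is as large as it can be.

This replaces all four steps above. The case of de Jong's theorem needed
in~\cite{EK21} comes out as a by-product, see Remark~\ref{rmk:deJong}. Apart
from the basic properties of $\fR$, $\exp$ and $\log$, we quote two facts of
commutative algebra: the existence of a discrete valuation ring dominating a
noetherian local domain, and the incomparability of primes in an integral
extension.

\medskip

{\it Sources}: Shrinking $\pi$ in order to take logarithms, and using the
weight to separate the degrees of monomials in eigencoordinates, are ideas
of~\cite{EK21}. The approximation theorem is due to Dieudonn\'e~\cite{Die44}
and Kaplansky~\cite{Kap50}. Our second use of it is a variant of a fact
familiar from $p$-adic Fourier theory, compare~\cite{ST01}: a measure on the
integers of a local field $E$ is determined by its values on locally
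$E$-analytic functions. Valuations on prime quotients of completed group
rings are used to study invariant ideals in~\cite{Ard12} and~\cite{Jon19}.

\section{Continuous functions}\label{sec:fun}

\noindent
In this section $K$ is a complete non-archimedean field which contains $\QQl$
as a valued subfield, with $|\ell|=1/\ell$. For a compact space $Y$, let
$C(Y,K)$ be the Banach space of continuous functions $Y\to K$ with the
supremum norm $\|-\|$. Recall that $\log$ is a continuous homomorphism from
$\{u\in K,\ |u-1|<1\}$ to $K$. It restricts to an isomorphism from
$\{|u-1|\le\ell^{-2}\}$ onto $\{|z|\le\ell^{-2}\}$, with inverse $\exp$.

We include the classical proof of the approximation theorem.

\begin{lem}[Kaplansky]\label{lem:approx}
If $Y\subset K$ is compact, the polynomial functions are dense in $C(Y,K)$.
\end{lem}

\begin{proof}
By uniform continuity, the characteristic functions of the sets
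$D=\{y\in Y,\ |y-a|\le r\}$, with $a\in Y$ and $r>0$, span a dense subspace.
It is enough to approximate one of them, and we may take $a=0$ and $D\ne Y$.
Cover the compact set $Y\setminus D$ by finitely many open subsets
\[
Y_j=\{y\in Y,\ |1-y/c_j|\le1/\ell\},\qquad r<|c_1|\le\cdots\le|c_t|.
\]
Choose positive integers $n_1,\ldots,n_t$ one after the other, with $n_j$ so
large that $\prod_{i\le j}|1-y/c_i|^{n_i}\le1/\ell$ on $Y_j$. For $y\in Y_j$
and $i>j$ we have $|y|=|c_j|\le|c_i|$, hence $|1-y/c_i|\le1$. So the
polynomial $P(y)=\prod_{i=1}^t(1-y/c_i)^{n_i}$ satisfies
\[
|P|\le1/\ell\ \text{ on }Y\setminus D,\qquad
|P-1|\le r/|c_1|<1\ \text{ on }D.
\]
As $|u^\ell-1|\le\max(1/\ell,|u-1|)\cdot|u-1|$ for $|u-1|<1$, the polynomials
$P^{\ell^k}$ converge uniformly on $Y$ to the characteristic function of $D$.
\end{proof}

For $n\in\N^b$, where $0\in\N$, we write $\deg(n)=n_1+\cdots+n_b$ and
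$\underline\alpha^n=\alpha_1^{n_1}\cdots\alpha_b^{n_b}$.

\begin{defn}\label{defn:sep}
A $\Z_\ell$-linear endomorphism $\sigma$ of $\pi$ separates degrees if it is
semi-simple on $\pi\otimes_{\Z_\ell}\Q_\ell$ and its eigenvalues
$\alpha_1,\ldots,\alpha_b$ satisfy
$\underline\alpha^n\ne\underline\alpha^{n'}$ for all $n,n'\in\N^b$ with
$\deg(n)\ne\deg(n')$.
\end{defn}

\begin{prop}\label{prop:span}
Assume that $\sigma$ separates degrees, and let $L\colon\pi\to K$ be
$\Z_\ell$-linear. Let $U=\ell^N\pi$ with $N$ sufficiently large. Then the
closed subspace $W\subset C(U,K)$ spanned by the functions
\[
\exp(L\circ\sigma^k),\qquad k\ge0,
\]
contains every continuous function which is constant on the fibres of $L|_U$.
\end{prop}

\begin{proof}
Since $\sigma$ preserves the lattice $\pi$, its eigenvalues lie in the
compact ring of integers $\sO_E\subset K$ of
$E=\Q_\ell(\alpha_1,\ldots,\alpha_b)$. By semi-simplicity we can write
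$L=L_1+\cdots+L_b$ with $\Z_\ell$-linear maps $L_i\colon\pi\to K$ such that
$L_i\circ\sigma=\alpha_iL_i$. Take any $N$ for which $|L_i|\le\ell^{-2}$ on
$U$ for all $i$, and set
\[
u_n=\prod_{i=1}^b\frac{L_i^{n_i}}{n_i!}\in C(U,K),\qquad n\in\N^b.
\]
As $|1/j!|\le\ell^j$, we have $\|u_n\|\le\ell^{-\deg(n)}$. So there is a
continuous linear map
\[
T\colon C(\sO_E,K)\to C(U,K),\qquad
T(\varphi)=\sum_{n\in\N^b}\varphi(\underline\alpha^n)\,u_n .
\]
It sends the monomial $y^k$ to
$\prod_i\exp(\alpha_i^kL_i)=\exp(L\circ\sigma^k)$. By Lemma~\ref{lem:approx},
the whole image of $T$ lies in $W$.

Let $M>m\ge0$ be integers. Since $\sigma$ separates degrees, the finite sets
\[
\{\underline\alpha^n,\ \deg(n)=m\}\quad\text{and}\quad
\{\underline\alpha^n,\ \deg(n)<M,\ \deg(n)\ne m\}
\]
are disjoint. Let $\varphi$ be the characteristic function of an open and
closed subset of $\sO_E$ which contains the first set and misses the second.
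The multinomial formula $L^m/m!=\sum_{\deg(n)=m}u_n$ gives
\[
\|T(\varphi)-L^m/m!\|\le\ell^{-M}.
\]
Letting $M\to\infty$ we find that $L^m\in W$ for all $m\ge0$.

Now apply Lemma~\ref{lem:approx} to the compact set $L(U)\subset K$. It shows
that $\psi\circ L\in W$ for all $\psi\in C(L(U),K)$. Every continuous
function constant on the fibres of $L|_U$ has this form, because a continuous
surjection of compact Hausdorff spaces is a quotient map.
\end{proof}

\section{Closed sets of characters}\label{sec:char}

\noindent
In this section we deduce Theorem~\ref{thm:main} from
Proposition~\ref{prop:span}.

\subsection{Basics}

The completed group ring $\Lambda=\Iw{\pi}\cong\Iw{X_1,\ldots,X_b}$ is a
noetherian local subring of $\fR$. Its profinite topology is defined by the
powers of its maximal ideal $\mathfrak m$, and $\mathfrak m$ contains $\ell$
and all $[e]-1$, $e\in\pi$. The ring $\fR$ is a domain, being the filtered
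union of the rings $\sO_E\llbracket X_1,\ldots,X_b\rrbracket[1/\ell]$ for
$E/\Q_\ell$ finite. A character $\chi\in\sG(\QQl)$ extends by linearity and
continuity to $\Lambda$, and then to a homomorphism $\chi\colon\fR\to\QQl$
whose kernel is the corresponding maximal ideal. In the same way an
endomorphism $\sigma$ of $\pi$ extends to $\Lambda$ and to $\fR$.

Let $U=\ell^N\pi$ and let $K$ be as in Section~\ref{sec:fun}. An element $g$
of the subring $\Iw{U}\subset\Lambda$ defines a measure on $U$ as follows. If
$f\colon U\to K$ factors through $U/\ell^jU$ and $g$ has image
$\sum_ag_a[a]$ in $\Z_\ell[U/\ell^jU]$, one sets
$\int f\,dg=\sum_ag_af(a)$. As $|\int f\,dg|\le\|f\|$, this extends to a
continuous linear form on $C(U,K)$. By the same bound, for fixed
$f\in C(U,K)$ the map $g\mapsto\int f\,dg$ is a uniform limit of continuous
maps, hence continuous.

For a continuous $\Z_\ell$-algebra homomorphism $x\colon\Lambda\to K$, we
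also write $x$ for the character $e\mapsto x([e])$ of $\pi$. Then
\begin{equation}\label{eq:int}
x(g)=\int x|_U\,dg\qquad\text{for all }g\in\Iw{U},
\end{equation}
since both sides are continuous in $g$ and agree on the dense subring
$\Z_\ell[U]$.

\subsection{Generic point}

\begin{lem}\label{lem:generic}
Let $\fp\subset\fR$ be a prime ideal. There exist a field $K$ as in
Section~\ref{sec:fun} and a continuous $\Z_\ell$-algebra homomorphism
$x\colon\Lambda\to K$ with kernel $\fp\cap\Lambda$, such that $|x(e)-1|<1$
for all $e\in\pi$.
\end{lem}

\begin{proof}
A noetherian local domain which is not a field is dominated by a discrete
valuation ring of its fraction field~\cite[Prop.~7.1.7]{EGAII}. This applies
to $A=\Lambda/(\fp\cap\Lambda)$, in which $\ell$ is a non-zero element of the
maximal ideal. Normalize the resulting absolute value by $|\ell|=1/\ell$,
extend it to an algebraic closure of ${\rm Frac}(A)$, and let $K$ be the
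completion. Choose a $\Q_\ell$-embedding of $\QQl$ into $K$; it is
automatically isometric. Let $x$ be the composite
$\Lambda\to A\hookrightarrow K$. By domination there is a constant $\delta<1$
such that $|x|\le\delta^j$ on $\mathfrak m^j$ for all $j$. This gives the
continuity and the last assertion.
\end{proof}

\subsection{Main Theorem}

We first treat irreducible sets, for which $\sigma$ need not be invertible.

\begin{thm}\label{thm:irred}
Let $\sigma$ be an endomorphism of $\pi$ which separates degrees, and let
$S\subset\sG(\QQl)$ be closed and irreducible with $\sigma(S)\subset S$. Then
$S=s\sH(\QQl)$ for a torsion character $s$ and a formal Lie subgroup $\sH$.
\end{thm}

\begin{proof}
Let $\fp\subset\fR$ be the prime ideal of elements vanishing on $S$, so that
$\sigma(\fp)\subset\fp$. Choose $x\colon\Lambda\to K$ as in
Lemma~\ref{lem:generic} and put
\[
L=\log x\colon\pi\to K,\qquad\pi'=\ker(L).
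\]
The map $L$ is additive and continuous, hence $\Z_\ell$-linear. The module
$\pi/\pi'$ embeds into $K$, so it is torsion free and defines a formal Lie
subgroup $\sH$. Fix $U=\ell^N\pi$ so small that Proposition~\ref{prop:span}
holds and $|x-1|\le\ell^{-2}$ on $U$. Then $x=\exp(L)$ on $U$.

We first find $s$. For $e\in\pi'$ we have $x(\ell^Ne)=1$, that is
\[
[e]^{\ell^N}-1=\prod_{\zeta\in\mu_{\ell^N}(\QQl)}([e]-\zeta)\ \in\ \fp .
\]
One of the factors lies in $\fp$. So all characters in $S$ have the same
restriction to $\pi'$, and its values lie in $\mu_{\ell^N}(\QQl)$. Extend
this restriction to a character $s$ of $\pi$ which is trivial on a direct
complement of $\pi'$. Then $s$ is trivial on $U$, in particular torsion, and
\[
S\subset S':=s\sH(\QQl).
\]
The set $S'$ is closed and irreducible, as it is defined by the kernel of the
surjection $[e]\mapsto s(e)[e\bmod\pi']$ from $\fR$ onto the domain
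$\Iw{\pi/\pi'}\otimes_{\Z_\ell}\QQl$. Let $\fq\subset\fp$ be the prime ideal
of elements vanishing on $S'$. It remains to see that $\fq=\fp$.

Let $g\in\fp\cap\Iw{U}$. For all $k\ge0$ we have
$\sigma^k(g)\in\fp\cap\Lambda=\ker(x)$ and $\sigma^k(U)\subset U$. So
\eqref{eq:int}, applied to $x\circ\sigma^k$, yields
\[
\int\exp(L\circ\sigma^k)\,dg=x(\sigma^k(g))=0 .
\]
Hence integration against $g$ vanishes on the space $W$ of
Proposition~\ref{prop:span}. Any $\chi\in S'$ is trivial on $U\cap\pi'$, so
$\chi|_U$ is constant on the fibres of $L|_U$ and lies in $W$. Therefore
$\chi(g)=\int\chi|_U\,dg=0$, and $g\in\fq$.

Thus $\fq$ and $\fp$ have the same intersection with $\Iw{U}[1/\ell]$. The
ring $\fR$ is integral over this subring, because $\Lambda$ is finite over
$\Iw{U}$ and $\QQl$ is algebraic over $\Q_\ell$. In an integral extension,
two nested prime ideals with the same contraction are
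equal~\cite[Cor.~5.9]{AM69}. We conclude that $\fq=\fp$ and $S=S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The automorphism $\sigma$ permutes the finitely many irreducible components
of $S$. Its positive powers satisfy the same hypotheses, so we may assume
that it stabilizes each component. Let $c$ be the common value of the
$|\iota(\alpha_i)|$. Then $|\iota(\underline\alpha^n)|=c^{\deg(n)}$ with
$c>0$ and $c\ne1$, so $\sigma$ separates degrees. Now apply
Theorem~\ref{thm:irred} to each component.
\end{proof}

\begin{rmk}\label{rmk:deJong}
Multiplication by $\ell$ on $\pi$ also separates degrees. By
Theorem~\ref{thm:irred}, an irreducible closed subset of $\sG(\QQl)$ which is
stable under $\chi\mapsto\chi^\ell$ is therefore quasi-linear. This is the
case of~\cite[Prop.~1.2(1)]{deJ00} on which the proof in~\cite{EK21} rests.
\end{rmk}

\end{document}
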